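# A short proof of the classification of self-dual clones up to minor equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodirsky, Vucaj and Zhuk classified the clones of self-dual operations on three elements up to minor equivalence. Their proof rests on Zhuk's description of all the continuum many such clones. We give a direct proof from the definitions. Its main step shows that a conservative self-dual clone is determined up to minor equivalence by its restriction to $\{0,1\}$. The only exceptions are the rock–paper–scissors clone and its mirror image.

## 1. The theorem

Let $A=\mathbb Z_3$ and $[n]=\{1,\dots,n\}$. An operation $f\colon A^n\to A$ is *self-dual* if
$$f(x_1+1,\dots,x_n+1)=f(x_1,\dots,x_n)+1.$$
Let $\mathbf S$ be the clone of all self-dual operations.

The *minors* of $f$ are the operations $f_\pi(x)=f(x\circ\pi)$, where $\pi\colon[n]\to[k]$. A map $\xi$ between clones is *minor-preserving* if it preserves arities and $\xi(f_\pi)=\xi(f)_\pi$. We write $\mathbf C\le\mathbf C'$ if there is such a map from $\mathbf C$ to $\mathbf C'$. The clones are *minor equivalent*, written $\mathbf C\equiv\mathbf C'$, if there are such maps in both directions. Minor-preserving maps preserve identities between minors. If the target clone is idempotent, they also send each projection to the corresponding projection.

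We identify a set $X\subseteq[n]$ with its indicator vector $1_X$. The *dual* of a Boolean function $b$ is $b^*(X)=1-b([n]\setminus X)$. We use the following clones of **idempotent** Boolean functions.

| Clone | Members |
|---|---|
| $\mathcal J$ | projections |
| $\mathcal V$ | joins of variables |
| $\mathcal L$ | sums modulo 2 of an odd number of variables |
| $\mathcal D$ | functions with $b=b^*$ |
| $\mathcal N$ | monotone members of $\mathcal D$ |
| $\mathcal B_k$ | functions preserving $\mathrm{OR}_k=\{0,1\}^k\setminus\{0\}$ |
| $\mathcal M_k$ | monotone members of $\mathcal B_k$ |

Here $1\le k\le\infty$ and $\mathcal B_\infty=\bigcap_k\mathcal B_k$. In particular, $\mathcal B_1$ consists of all idempotent Boolean functions. Let $\Lambda$ be the set of all these clones except $\mathcal M_1$.

For an idempotent Boolean clone $\mathcal X$, let $\widehat{\mathcal X}$ consist of the self-dual operations that preserve $\{0,1\}$ and restrict to a member of $\mathcal X$. Let $\mathbf L_3$ be the clone of the operations $\sum a_ix_i$ over $\mathbb Z_3$ with $\sum a_i=1$. Let $\mathbf W$ be the clone of self-dual operations that preserve
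$$E=\{(\varepsilon,y,z)\in\{0,1\}\times A^2:\ \varepsilon=0\Rightarrow y=z\}.$$

**Theorem 1** (Bodirsky, Vucaj and Zhuk [5]). *Every subclone of $\mathbf S$ is minor equivalent to exactly one of $\mathbf L_3$, $\mathbf W$ and the clones $\widehat{\mathcal X}$ with $\mathcal X\in\Lambda$. The classes form a countably infinite lattice, whose order is generated by*
$$\widehat{\mathcal J}<\mathbf W<\widehat{\mathcal V}<\widehat{\mathcal M}_\infty<\dots<\widehat{\mathcal M}_3<\widehat{\mathcal M}_2,$$
$$\widehat{\mathcal B}_\infty<\dots<\widehat{\mathcal B}_2<\widehat{\mathcal B}_1,\qquad \widehat{\mathcal M}_k<\widehat{\mathcal B}_k\quad(2\le k\le\infty),$$
$$\widehat{\mathcal J}<\widehat{\mathcal L}<\widehat{\mathcal D}<\widehat{\mathcal B}_1,\qquad \widehat{\mathcal J}<\widehat{\mathcal N}<\widehat{\mathcal D},\qquad \widehat{\mathcal N}<\widehat{\mathcal M}_2,\qquad \widehat{\mathcal J}<\mathbf L_3<\widehat{\mathcal B}_1 .$$

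The names used in [5] are matched with ours at the end of Section 5.

### Previous work

Post [12] classified the Boolean clones, and Bodirsky and Vucaj [4] classified them up to minor equivalence. Marchenkov [10] showed that $\mathbf S$ has continuum many subclones, and Zhuk [15] described all of them in a paper of over sixty pages.

The proof in [5] starts from Zhuk's description and his lists of generators. It collapses intervals of his lattice one at a time, mostly by primitive positive constructions [3]. It then separates the remaining classes by a table of minor conditions, using Barto's theorem on congruence distributivity [1] along the way. Later work on three-element clones [7, 13] cites the result, and I know of no other proof.

### What is new

The new contribution is a proof of Theorem 1 that **uses no outside results**. Even the part of Post's classification that we need is proved, in a short appendix.

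* One lifting theorem (Theorem 3) and a short reduction replace both Zhuk's classification and the individual collapses. All clones containing the rock–paper–scissors operation, which account for the continuum, are handled by the single argument of Section 4.3.
* One observation about binary operations gives all separations between the clones $\widehat{\mathcal X}$.

Several ingredients have precedents. Formula (2) below adapts the decoding map of the constructions in [5], and the separation of $\mathbf W$ from $\widehat{\mathcal V}$ is taken from there. Minimal obstructions are a form of Zhuk's essential predicates [14]. Lemma 7 follows Fried and Pixley's analysis of the dual discriminator [8]. The commutator trick in Section 4.4 goes back to Maurer and Rhodes [11]. Corollary 8 is known ([15], [6, Theorem 3.1.8]). For related uses of binary operations and of products in the Boolean setting, see [2, 9].

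## 2. Traces and the lifting theorem

**Proposition 2** (Post; see the appendix). *An idempotent Boolean clone containing $\vee$ is $\mathcal V$, $\mathcal M_k$ or $\mathcal B_k$, where $1\le k\le\infty$. One containing neither $\vee$ nor $\wedge$ is $\mathcal J$, $\mathcal L$, $\mathcal N$ or $\mathcal D$.*

The inequalities between hatted clones in Theorem 1 are exactly the inclusions in $\Lambda$. These inclusions follow from the definitions, and the following functions rule out any others:

* $x\vee y\in\mathcal V\setminus\mathcal D$;
* the majority function, in $\mathcal N\setminus(\mathcal L\cup\mathcal B_3)$;
* the minority function $x\oplus y\oplus z\in\mathcal L\setminus\mathcal B_2$;
* $x\vee(y\wedge z)\in\mathcal M_\infty\setminus\mathcal V$ and $x\vee(y\wedge\neg z)\in\mathcal B_\infty\setminus\mathcal M_1$;
* "at least two of the $k+1$ arguments are 1", in $\mathcal M_k\setminus\mathcal B_{k+1}$.

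Call $b$ *strong* if $b(X)=1$ or $b([n]\setminus X)=1$ for every $X$. The map
$$b\mapsto b\vee b^* \tag{1}$$
is minor-preserving and has strong values. It fixes the members of $\mathcal B_2$ and $\mathcal D$, maps $\mathcal M_1$ into $\mathcal M_2$, and maps $\mathcal B_1$ into itself. So it maps every clone of Proposition 2 into itself, and it shows that $\mathcal M_1\equiv\mathcal M_2$.

A self-dual operation $f$ is *conservative* if it preserves $\{0,1\}$. It then preserves every subset of $A$. Its *trace* $f^\circ$ is its restriction to $\{0,1\}$. A clone $\mathbf C\subseteq\mathbf S$ is conservative if all its members are, and then $\mathbf C^\circ$ is the clone of their traces.

The non-surjective tuples $x\colon[n]\to A$ are the shifts of Boolean tuples, so $f^\circ$ determines $f$ on them. Every idempotent Boolean function is a trace: extend it by shifts, and choose a value freely on one tuple in each remaining shift orbit. Thus $\widehat{\mathcal X}$ has trace $\mathcal X$.

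A binary conservative operation is determined by its trace. The one with trace $\vee$ is the *rock–paper–scissors operation*, which we also denote by $\vee$:
$$a\vee a=a,\qquad a\vee(a+1)=(a+1)\vee a=a+1.$$

Conjugation by $x\mapsto1-x$ is an automorphism of $\mathbf S$ that dualises traces. Hence every conservative clone is isomorphic to a *normalised* one, meaning that its trace contains $\vee$ if it contains $\wedge$. By Proposition 2, the trace of a normalised clone lies in $\Lambda\cup\{\mathcal M_1\}$.

The product of two clones consists of the pairs of operations of equal arity, with minors taken componentwise.

**Theorem 3** (Lifting). *If $\mathbf C\ne\mathbf W$ is a normalised conservative clone, then $\mathbf C\equiv\mathbf C^\circ\times\mathbf S$.*

## 3. Reduction to conservative clones

Let $\mathbf H$ be the clone of operations that commute with all permutations of $A$. These are the self-dual operations that are *odd*, that is, $f(-x)=-f(x)$. They are idempotent.

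**Lemma 4.** *We have $\mathbf S\equiv\mathbf H$. Every clone $\mathbf C\subseteq\mathbf S$ is minor equivalent to a conservative clone, to $\mathbf L_3$, or to $\mathbf S$.*

*Proof.* If $g\in\mathbf S$, then $g(-x)-g(x)$ is odd, and it is self-dual because $-2=1$. This defines a minor-preserving map $\mathbf S\to\mathbf H$.

If $f\in\mathbf C$ and $c=f(0,\dots,0)$, then $\mathbf C$ contains $f(x,\dots,x)=x+c$, and hence $f-c$. The map $f\mapsto f-f(0,\dots,0)$ is minor-preserving, so we may assume that $\mathbf C$ is idempotent. Suppose that $\mathbf C$ is not conservative. Then it contains a binary $q$ with $q(0,1)=2$.

We claim that $-x-y\in\mathbf C$. If $q(1,0)=2$, this operation is $q$. Otherwise, possibly after swapping the variables, there is $c\neq0$ such that $q(x,y)=x+c$ whenever $x\ne y$. Put $u=q(x,y)$ and $v=q(y,x)$. Checking the cases $y=x$ and $y=x\pm c$ gives $q(u,q(v,u))=-x-y$. It follows that $\mathbf C$ also contains $x-y+z=-y-(-x-z)$.

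Let $\mathbf K$ be the clone of the operations $f(0,x_1,\dots,x_n)$ with $f\in\mathbf C$. By self-duality, each of them determines its $f$. The clone $\mathbf K$ contains $x+y$, hence all linear maps, and its members vanish at $0$. If all its members are linear, then $\mathbf C=\mathbf L_3$.

Otherwise write a nonlinear $p\in\mathbf K$ as a polynomial with all exponents at most 2. If $p=p_0+p_1x+p_2x^2$ with respect to one variable $x$, then $\mathbf K$ contains
$$p_0=p|_{x=0},\qquad p_1x=p|_{x\mapsto-x}-p,\qquad p_2x^2=p-p_0-p_1x.$$
Repeating this for every variable shows that $\mathbf K$ contains each monomial of $p$. Identifying variables in a monomial of degree at least 2 gives $x^2$ or $x^2z$. Since $xy=(x+y)^2-(x-y)^2$, in both cases $xyz\in\mathbf K$.

So $\mathbf K$ contains all monomials of odd degree, and therefore all odd functions. Thus $\mathbf H\subseteq\mathbf C$, and $\mathbf C\equiv\mathbf S$. ∎

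## 4. Proof of the lifting theorem

Let $\mathbf C$ be a normalised conservative clone. Let $b\in\mathbf C^\circ$ be strong and let $g\in\mathbf S$, both of arity $n$. For $x\in A^n$ put
$$P(x)=\{c\in A:\ b(x^{-1}(c))=1\},$$
and define
$$h(x)=\begin{cases}c&\text{if }P(x)=\{c\},\\ c\vee c'&\text{if }P(x)=\{c,c'\}\text{ with }c\ne c',\text{ and }\vee\in\mathbf C,\\ g(x)&\text{otherwise.}\end{cases}\tag{2}$$

The assignment $(b,g)\mapsto h$ commutes with minors, because the set $P(x)$ computed for $b_\pi$ is the set $P(x\circ\pi)$ computed for $b$. The operation $h$ is self-dual because $P(x+1)=P(x)+1$.

Moreover, $h$ has trace $b$. Indeed, for Boolean $x$ we have $\emptyset\ne P(x)\subseteq\{0,1\}$, and $1\in P(x)$ exactly when $b(x)=1$. If $P(x)=\{0,1\}$, then $\vee$ is a minor of $b$, so $\vee\in\mathbf C$ and $h(x)=1$.

**Proposition 5.** *The operation $h$ belongs to $\mathbf C$ in each of the following cases:*

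* (a) $\vee\in\mathbf C$ *and* $\mathbf C\not\subseteq\mathbf W$;
* (b) $\vee\in\mathbf C$ *and* $b=x_1\vee\dots\vee x_n$;
* (c) $\vee\notin\mathbf C$ *and* $g\in\mathbf H$.

For the proof, fix $f\in\mathbf C$ with trace $b$.

### 4.1. Two ternary operations

Let $d$ and $s$ be the conservative ternary operations that return their first argument on triples of distinct elements, and whose traces are majority and minority respectively. Both lie in $\mathbf H$. Note two properties:

* $d(x,y,z)$ equals $y$ if $y=z$, and equals $x$ otherwise.
* $s(\,\cdot\,,y,z)$ is the transposition $(y\ z)$, read as the identity if $y=z$.

**Lemma 6.** *If $\mathbf C^\circ$ contains majority, then $d\in\mathbf C$. If it contains minority, then $s\in\mathbf C$.*

*Proof.* Let $t\in\mathbf C$ have the trace in question. Replacing $t(x,y,z)$ by $t(y,z,x)$ adds 1 to $t(0,1,2)$ and 2 to $t(0,2,1)$. So we may assume that both values equal some $c$. Then $t(x,y,z)=x+c$ whenever $x,y,z$ are distinct. The map
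$$(x,y,z)\mapsto\big(t(x,y,z),\,t(y,z,x),\,t(z,x,y)\big)$$
shifts triples of distinct elements by $c$. It sends every other triple to the constant triple with value $t(x,y,z)$. The first coordinate of its third iterate is the required operation. ∎

### 4.2. Minimal obstructions

Suppose that $h\notin\mathbf C$. Choose tuples $x^1,\dots,x^m\in A^n$, with $m$ minimal, such that no member of $\mathbf C$ agrees with $h$ on all of them. Since $h$ is conservative, a projection agrees with it on any single tuple, so $m\ge2$. By shifting the tuples we may assume that
$$h(x^1)=\dots=h(x^m)=0.$$
Put $P_j=P(x^j)$ and
$$R=\{(t(x^1),\dots,t(x^m)):\ t\in\mathbf C\text{ is }n\text{-ary}\}.$$

The relation $R$ is preserved by $\mathbf C$. It contains the *columns* of the matrix with rows $x^1,\dots,x^m$. Writing $e_j$ for the unit vectors, the choice of the tuples gives
$$0\notin R,\qquad\text{and for each }j,\quad e_j\in R\ \text{ or }\ -e_j\in R.$$

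**Lemma 7.** *If $d\in\mathbf C$, then $m=2$ and at least one of the following holds:*

* (i) *$R$ is the graph of a partial bijection;*
* (ii) *$ce_j\in R$ for some $j$ and some $c\in P_j$.*

*Proof.* We have $d(\pm e_1,\pm e_2,\pm e_3)=0$ for all choices of signs, so $m=2$. View $R$ as a bipartite graph, and call a vertex with at least two neighbours a *hub*. For $p\ne q$,
$$d\big((y,z),(u,p),(u,q)\big)=(u,z).$$
So a hub is adjacent to every non-isolated vertex on the other side. The vertex $0$ is non-isolated on both sides and $(0,0)\notin R$. Hence $0$ is not a hub on either side, and therefore each side has at most one hub.

If there is no hub, then (i) holds. Otherwise, by symmetry, let $u$ be a hub on the left, and choose $(0,v)\in R$. Then
$$(u,0),\ (u,v),\ (0,v)\in R,$$
so $v$ is a hub on the right. An edge $(y,z)$ with $z\ne v$ makes $y$ a hub, and so $y=u$. Applied to the columns, this shows that $X=(x^1)^{-1}(u)$ and $Y=(x^2)^{-1}(v)$ cover $[n]$.

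Every column of the matrix with rows $u1_X$ and $v1_Y$ is therefore one of the three displayed edges. Hence $(f(u1_X),f(v1_Y))\in R$.

If $b(X)=0$, then $b([n]\setminus X)=1$, since $b$ is strong. The binary minor of $f$ with one variable on $X$ and another on its complement is then the projection onto the latter, so $f(u1_X)=0$. The same holds for $Y$. As $0\notin R$, we get $b(X)=1$ or $b(Y)=1$. That is, $u\in P_1$ or $v\in P_2$, and (ii) holds. ∎

### 4.3. Cases (a) and (b)

Suppose that $\vee\in\mathbf C$ and $h\notin\mathbf C$, and take $R$ as above. Since $(-e_i)\vee(-e_j)=0$ for $i\ne j$,
$$\text{at most one of the vectors }-e_j\text{ lies in }R. \tag{3}$$

For $x\in A^n$ and $c\in A$, joining every entry of $x$ with $c$ gives the tuple $c+1_{x^{-1}(c+1)}$. Thus $f(x\vee c)=c+b(x^{-1}(c+1))$. Consequently, if we join every column with a vector $r\in A^m$ and then apply $f$, we obtain the vector $T(r)$ given by
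$$T(r)_j=\begin{cases}r_j+1&\text{if }r_j+1\in P_j,\\ r_j&\text{otherwise.}\end{cases}$$
In particular, **$R$ is closed under $T$**.

Let $F=\{j:P_j=A\}$. Since $h(x^j)=0$, formula (2) gives
$$P_j\in\{\emptyset,\{0\},\{0,2\}\}\qquad\text{for }j\notin F. \tag{4}$$

**Case 1: $F=\emptyset$ and no $-e_j$ lies in $R$.** Then all $e_j$ lie in $R$. Every column $r$ has an entry 1: otherwise $r\neq0$ has some entry $r_j=2$, and $r\vee e_j=-e_j$ would lie in $R$. Choosing $j$ with $r_j=1$, we get $r\vee0=r\vee e_j\in R$. Applying $f$ to these vectors gives $T(0)\in R$. But $T(0)=0$ by (4), a contradiction.

**Case 2: $F=\emptyset$ and, say, $-e_1\in R$.** Since $T(-e_1)\neq0$, (4) forces $P_1=\emptyset$. Consider the ternary minor of $b$ defined by the three fibres of $x^1$. It is strong and vanishes on singletons, so it is majority. By Lemma 6, $d\in\mathbf C$, and Lemma 7 applies.

Alternative (ii) fails for $j=1$ because $P_1=\emptyset$. It fails for $j=2$ because $1\notin P_2$ and, by (3), $-e_2\notin R$. So $R$ is a partial bijection containing $(2,0)$ and $(0,1)$. Then $x^2=x^1+1$, which contradicts $h(x^1)=h(x^2)$.

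**Case 3: $F\ne\emptyset$.** By (4), $T$ acts on vectors supported in $F$ by adding $1_F$. If $F=\{j\}$, a power of $T$ takes $\pm e_j$ to $0$, which is impossible. If $|F|\ge3$, then by (3) there are distinct $i,j\in F$ with $e_i,e_j\in R$. But then $R$ contains both
$$T^2(e_i)\vee e_j=-e_j\qquad\text{and}\qquad T^2(e_j)\vee e_i=-e_i,$$
contrary to (3).

So $|F|=2$, and by (3) we may assume that $F=\{1,2\}$ and $e_1\in R$. Applying $T$ gives
$$t_a:=(a+1,a,0,\dots,0)\in R\qquad\text{for all }a\in A.$$
Since $h(x^1)=h(x^2)$, we have $x^1\ne x^2+1$. So some column has the form $r=(y+1,z,r')$ with $y\ne z$. Put $w=r'\vee0\in\{0,1\}^{m-2}$ and
$$E'=\{(\varepsilon,p,q)\in\{0,1\}\times A^2:\ (p+1,q,\varepsilon w)\in R\}.$$

The clone $\mathbf C$ preserves $E'$, because it is conservative and self-dual. The relation $E'$ contains every $(0,a,a)$, and it omits $(0,2,0)$ because $0\notin R$. It also contains $(1,y,z)$: if $a$ is the element of $\{y,z\}$ other than $y\vee z$, then $r\vee t_a=(y+1,z,w)$.

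The two fibres of $E'$, over $\varepsilon=0$ and $\varepsilon=1$, are closed under joining with any pair $(a,a)$. Taking $a=2,1,0,2,1,0$ in turn runs through all off-diagonal pairs:
$$(0,1)\to(0,2)\to(1,2)\to(1,0)\to(2,0)\to(2,1)\to(0,1).$$
Also $(a-1,a)\vee(a,a)=(a,a)$. So a fibre that contains an off-diagonal pair is all of $A^2$. The fibre over 1 is therefore $A^2$, and the fibre over 0 is the diagonal. That is, $E'=E$.

In case (a), this contradicts $\mathbf C\not\subseteq\mathbf W$. In case (b), $P_j$ is the set of entries of $x^j$. By (4), $r'$ has no entry 1, so $w=0$. Then the two fibres coincide, which is again a contradiction. ∎

### 4.4. Case (c)

Here $h\in\mathbf H$, because $g\in\mathbf H$ and $P(\sigma\circ x)=\sigma(P(x))$ for every permutation $\sigma$ of $A$.

By Proposition 2, $\mathbf C^\circ$ is $\mathcal J$, $\mathcal N$, $\mathcal L$ or $\mathcal D$, and it is generated by whichever of majority and minority it contains. By Lemma 6, $\mathbf C\cap\mathbf H$ has the same trace. So we may assume that $\mathbf C\subseteq\mathbf H$, and choose $f$ in this clone.

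**If $\mathbf C^\circ=\mathcal J$,** then $b$ is a projection, and so is $h$.

**If $\mathbf C^\circ=\mathcal N$,** suppose that $h\notin\mathbf C$ and apply Lemma 7. A member of $\mathcal N$ cannot equal 1 on two disjoint sets. Hence $|P_j|\le1$, so $P_j\subseteq\{0\}$, and (ii) fails. By (i), $x^2=\sigma\circ x^1$ for a permutation $\sigma$. A projection that agrees with $h$ at $x^1$ then also agrees with it at $x^2$, a contradiction.

**If $\mathbf C^\circ$ is $\mathcal L$ or $\mathcal D$,** then $s\in\mathbf C$. Let $G$ be the group of maps $A^n\to\mathrm{Sym}(A)$, under pointwise composition, generated by the maps $\tau_{ij}(x)=(x_i\ x_j)$. It acts on $n$-ary operations by $(\gamma t)(x)=\gamma(x)(t(x))$. This action preserves $\mathbf C$, because $\tau_{ij}t=s(t,x_i,x_j)$.

Fix a surjective tuple $a$. Among the $\gamma\in G$ for which $\gamma(a)$ is a 3-cycle, choose one with minimal support $\{x:\gamma(x)\ne\mathrm{id}\}$. We claim that this support lies in the orbit $\{\sigma\circ a:\sigma\in\mathrm{Sym}(A)\}$.

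Let $x$ lie outside the orbit. There are $i,j$ with $x_i=x_j$ and $a_i\ne a_j$. Otherwise $a=\varphi\circ x$ for some map $\varphi\colon A\to A$, which is a permutation because $a$ is surjective. The commutator $[\gamma,\tau_{ij}]$ is a 3-cycle at $a$. It is trivial at $x$ and wherever $\gamma$ is trivial. By minimality, $\gamma(x)=\mathrm{id}$, which proves the claim.

Now $f$ agrees with $h$ on non-surjective tuples. Applying a power of $\gamma$ makes it agree with $h$ at $a$ as well. The two operations then agree on the whole orbit of $a$, since both lie in $\mathbf H$, and no other value has changed. Treating the orbits one at a time gives $h\in\mathbf C$. This completes the proof of Proposition 5. ∎

### 4.5. Conclusion

The clone $\mathbf W$ is conservative and contains $\vee$. If two tuples $y,z$ agree outside a set $X$, then the matrix with rows $1_X,y,z$ has all its columns in $E$. Hence
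$$\text{if }t\in\mathbf W\text{ and }t(1_X)=0,\text{ then }t\text{ does not depend on the variables in }X. \tag{5}$$

**Corollary 8.** *The clone $\mathbf W$ is generated by $\vee$. In particular, $\mathbf W^\circ=\mathcal V$.*

*Proof.* Let $g\in\mathbf W$ depend on all its variables. By (5), its trace is $b=x_1\vee\dots\vee x_n$. Let $\mathbf C$ be the clone generated by $\vee$. Formula (2) gives $h=g$, since $P(x)=A$ for surjective $x$ and the traces agree. By Proposition 5(b), $g\in\mathbf C$. ∎

*Proof of Theorem 3.* The map $t\mapsto(t^\circ,t)$ shows that $\mathbf C\le\mathbf C^\circ\times\mathbf S$. For the converse, apply (1) in the first factor and the map $\mathbf S\to\mathbf H$ of Lemma 4 in the second, and then apply (2). This composite is minor-preserving.

If $\vee\notin\mathbf C$, its values lie in $\mathbf C$ by Proposition 5(c). If $\vee\in\mathbf C$, then $\mathbf C\ne\mathbf W$ and Corollary 8 give $\mathbf C\not\subseteq\mathbf W$, so Proposition 5(a) applies. ∎

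## 5. Proof of Theorem 1

**The clone $\mathbf W$ lies strictly below $\widehat{\mathcal V}$.** We have $\mathbf W\subseteq\widehat{\mathcal V}$. The clone $\widehat{\mathcal V}$ contains
$$\rho(x,y,z,u)=\begin{cases}u&\text{if }x,y,z\text{ are distinct},\\ x\vee y\vee z&\text{otherwise.}\end{cases}$$
This operation satisfies $\rho(x,x,x,u)=\rho(x,x,x,x)$ and $\rho(x,y,z,u)=\rho(y,z,x,u)$. By (5), an operation $t\in\mathbf W$ satisfying these identities would not depend on $u$. That would give
$$t(0,1,2,0)=t(1,2,0,1)=t(0,1,2,0)+1.$$
So $\widehat{\mathcal V}\not\le\mathbf W$. In particular, no $\widehat{\mathcal X}$ equals $\mathbf W$.

**The list is complete.** By Theorem 3, a normalised conservative clone $\mathbf C\ne\mathbf W$ with trace $\mathcal X$ satisfies
$$\mathbf C\equiv\mathcal X\times\mathbf S\equiv\widehat{\mathcal X}.$$
Since $\mathcal M_1\equiv\mathcal M_2$, this also gives $\widehat{\mathcal M}_1\equiv\widehat{\mathcal M}_2$. It shows that $\widehat{\mathcal J}$ is equivalent to the clone of projections, and so is the least element.

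Send $g\in\mathbf H$ to the pair $(b,g)$, where $b(X)=1$ exactly when $g(1_X)=1$. This map is minor-preserving, so
$$\mathbf S\le\mathbf H\le\mathcal B_1\times\mathbf S\equiv\widehat{\mathcal B}_1.$$
Thus $\widehat{\mathcal B}_1\equiv\mathbf S$ is the greatest element. By Lemma 4, every subclone of $\mathbf S$ is equivalent to a listed clone.

**The order on the conservative clones.** Let $\mathbf C$ and $\mathbf C'$ be conservative clones whose traces omit $\wedge$. Then
$$\mathbf C\le\mathbf C'\quad\Longrightarrow\quad\mathbf C^\circ\subseteq(\mathbf C')^\circ. \tag{6}$$
Indeed, their binary operations are the two projections and possibly $\vee$. A minor-preserving map $\xi$ fixes the projections. It also fixes $\vee$, because it preserves commutativity. So $t$ and $\xi(t)$ have the same binary minors, and hence the same trace.

For $\mathcal X,\mathcal Y\in\Lambda\setminus\{\mathcal B_1\}$, it follows that $\widehat{\mathcal X}\le\widehat{\mathcal Y}$ if and only if $\mathcal X\subseteq\mathcal Y$. No such $\mathcal Y$ contains both $\mathcal D$ and $\mathcal V$, so $\widehat{\mathcal B}_1\not\le\widehat{\mathcal Y}$.

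Likewise, $\mathbf W\le\widehat{\mathcal Y}$ if and only if $\mathcal V\subseteq\mathcal Y$. Finally, $\widehat{\mathcal X}\le\mathbf W$ forces $\mathcal X\subseteq\mathcal V$, and hence $\mathcal X=\mathcal J$ by the first step.

**The position of $\mathbf L_3$.** Let $\mathbf C$ be a listed conservative clone.

Suppose that $\mathbf L_3\le\mathbf C\ne\widehat{\mathcal B}_1$. The image of $-x-y$ is commutative, so $\vee\in\mathbf C$ and $\mathbf C^\circ\subseteq\mathcal B_2$. But the image of $x-y+z$ vanishes at $(0,1,1)$ and at $(1,1,0)$, so its trace violates $\mathrm{OR}_2$. This is a contradiction.

If $\mathbf C\ne\widehat{\mathcal J}$, then $\mathbf C^\circ$ contains the ternary join, majority or minority. An operation $t\in\mathbf C$ with such a trace satisfies $t(x,x,y)=t(x,y,x)=t(y,x,x)$. In $\mathbf L_3$ these identities would require three equal coefficients with sum 1. So $\mathbf C\not\le\mathbf L_3$.

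Thus $\mathbf L_3$ lies strictly between the least and greatest elements, and is incomparable with all the others.

**The poset is a lattice.** By Proposition 2, $\Lambda$ consists of $\mathcal B_1$ and all idempotent Boolean clones that omit $\wedge$. This family is closed under intersections and has a greatest element, so it is a lattice. Our poset arises from it by inserting $\mathbf W$ into the covering pair $\mathcal J\subset\mathcal V$, and adding $\mathbf L_3$ between the bottom and the top. Both steps preserve the lattice property, and the result is countably infinite. ∎

**The names in [5].** The clones $\mathbf C_3$, $\mathbf W$, $\mathbf D$, $\mathbf M_k$, $\mathbf B_k$ of [5] are by definition our $\mathbf S$, $\mathbf W$, $\widehat{\mathcal D}$, $\widehat{\mathcal M}_k$, $\widehat{\mathcal B}_k$. Our $\mathbf L_3$ is the idempotent part of theirs, and their bottom element is the class of the projections. Proposition 2 and Theorem 3 identify the remaining three.

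* $\mathbf Q$ contains $\rho$, and its trace preserves $E\cap\{0,1\}^3$, which $x\vee(y\wedge z)$ violates. So $\mathbf Q\equiv\widehat{\mathcal V}$.
* $\mathbf{TL}_2\subseteq\mathbf H$ contains $s$, and its trace preserves the relation $x\oplus y\oplus z=0$, which majority violates. So $\mathbf{TL}_2\equiv\widehat{\mathcal L}$.
* $\mathbf{TN}\subseteq\mathbf H$ contains $d$, and its trace is monotone. So $\mathbf{TN}\equiv\widehat{\mathcal N}$.

## Appendix. Proof of Proposition 2

Let $\mathcal X$ be an idempotent Boolean clone. For each idempotent $h\notin\mathcal X$, choose a smallest set of tuples on which no member of $\mathcal X$ agrees with $h$. As in Section 4.2, this gives:

* a relation $R\subseteq\{0,1\}^m$, with $m\ge2$, that is preserved by $\mathcal X$ but not by $h$;
* a vector $a\notin R$ whose $m$ *neighbours*, obtained by flipping one entry, all lie in $R$.

**Suppose that $\vee\in\mathcal X\ne\mathcal V$.** Some $b\in\mathcal X$ violates the law $b(Y\cup Z)=b(Y)\vee b(Z)$. We first obtain $x\wedge y$ from $b$, $\vee$ and the constant 0.

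If $b(Y)=b(Z)=0$ and $b(Y\cup Z)=1$, substitute $x$ on $Y\setminus Z$, $y$ on $Z\setminus Y$, $x\vee y$ on $Y\cap Z$, and 0 elsewhere. Otherwise $b$ is not monotone, and substituting $x,y,0$ suitably gives a function $q$ with $q(0,0)=q(1,1)=0$ and $q(1,0)=1$. Then $x\wedge y=q(x,q(x\vee y,y))$. In either case, replacing the constant 0 by $z$ and joining the result with $z$ shows that $z\vee(x\wedge y)\in\mathcal X$.

Now take any idempotent $h\notin\mathcal X$, with its $R$ and $a$. The vector $a$ has at most one entry 1, since otherwise it is the join of two of its neighbours. If $a=0$, then $R=\mathrm{OR}_m$. If, say, $a=e_1$, then $m=2$, since otherwise
$$a=0\vee\big((e_1+e_2)\wedge(e_1+e_3)\big)\in R.$$
In that case $R$ is the order $\le$, because $h$ preserves equality.

So $\mathcal X$ consists of the idempotent functions that preserve some set of relations chosen from $\le,\mathrm{OR}_2,\mathrm{OR}_3,\dots$. As $\mathcal B_1\supseteq\mathcal B_2\supseteq\cdots$, it is some $\mathcal M_k$ or $\mathcal B_k$.

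**Suppose that $\vee,\wedge\notin\mathcal X$.** All binary members of $\mathcal X$ are projections, so $\mathcal X\subseteq\mathcal D$.

Assume first that $\mathcal X$ contains majority. Then always $m=2$, because $a$ is the majority of any three of its neighbours. A binary relation with three elements is $\le$ up to negating coordinates, so a member of $\mathcal D$ preserves it exactly when it is monotone. Every proper binary relation is an intersection of such relations. Hence $\mathcal N\subseteq\mathcal X$.

If moreover $\mathcal X\ne\mathcal D$, take $h\in\mathcal D\setminus\mathcal X$. The two neighbours of $a$ form the relation $=$ or $\ne$, which $h$ preserves. So $|R|=3$, and $\mathcal X=\mathcal N$.

Finally, assume that $\mathcal X$ omits majority. A ternary $t\in\mathcal X$ is determined by its values on the three singletons. If none of these is 1, then $t$ is majority. If exactly two are 1, then up to the order of variables $t=\mathrm{maj}(x,y,\neg z)$, and $t(x,y,t(x,y,z))$ is majority. So an odd number of these values are 1.

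For $b\in\mathcal X$ and disjoint $Y,Z$, apply this to the minor given by $Y$, $Z$ and the complement of $Y\cup Z$. It yields $b(Y\cup Z)=b(Y)\oplus b(Z)$. Thus $\mathcal X\subseteq\mathcal L$. Every member of $\mathcal L$ other than a projection has minority as a minor, and minority generates $\mathcal L$. So $\mathcal X$ is $\mathcal J$ or $\mathcal L$. ∎
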